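\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
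\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Elliptic quintics on the quartic double solid]
{The Abel--Jacobi image of elliptic quintics on the quartic double solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth quartic double solid. We prove that the moduli space $M_X(2;0,3)$ of stable rank-2 bundles with $c_1=0$, $c_2=3$ has exactly two irreducible components, both of dimension 9. The Abel--Jacobi map embeds the component defined by elliptic quintics as an open subset of a normal divisor $D$ of class $4\Theta$ in the intermediate Jacobian. This corrects a theorem of Markushevich and Tikhomirov, according to which the map has degree 84 onto a theta divisor when $X$ is general. We also identify the complement of $D$ with the moduli space of rank-3 Ulrich bundles modulo duality, and show that the elliptic quintics on every smooth $X$ form an irreducible family of dimension 10.
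\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A quartic double solid is a double cover $\pi:X\to\PP^3$ given by an equation $y^2=f$, where $f$ defines a smooth complex quartic surface. Its intermediate Jacobian $(J(X),\Theta)$ has dimension 10. Welters \cite{We} identified $J(X)$, for general $X$, with the Albanese variety of the surface of lines. Tikhomirov \cite{T1} and Clemens \cite{C} parametrized $\Theta$ by sextics of genus 3, and Voisin \cite{Vo} obtained a component of its singular locus from elliptic quartics.

On a cubic threefold, Serre's construction applied to elliptic quintics gives a moduli space of bundles which is open in the intermediate Jacobian \cite{MT1}, \cite{IM}, \cite{Dr}. On $X$ it gives a 9-dimensional component $M$ of $M_X(2;0,3)$, introduced in \cite{T2}. The main theorem of Markushevich and Tikhomirov \cite{MT2} asserts that, for general $X$, the family of elliptic quintics is irreducible and the Abel--Jacobi map $\Phi$ of $M$ has degree 84 onto a translate of $\Theta$. They also point out a second component of $M_X(2;0,3)$, and leave open whether there are more.

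The bundles in $M$ are instantons in the sense of Faenzi \cite{F} and Kuznetsov \cite{K}. Later work on $X$ includes the classification of instanton sheaves with $c_2=2$ \cite{FLZ}, the nonemptiness of moduli spaces in the Kuznetsov component \cite{PPZ}, \cite{LLPZ}, and the existence of stable Ulrich bundles of all ranks $\geq2$ \cite{Va}. As far as we know, the description of $\Phi$ in \cite{MT2} has not been revisited.

We determine the whole of $M_X(2;0,3)$ and its Abel--Jacobi map for \emph{every} smooth $X$ (Theorem \ref{main}). There are exactly two components, $M$ and $M'$. The map $\Phi$ is an isomorphism of $M$ onto an open subset of a normal irreducible divisor $D$ of class $4\Theta$, and this open subset has complement of codimension at least 2 in $D$. The image of $M'$ is a translate of the image of the surface of lines. Thus the irreducibility statement of \cite{MT2} extends to all smooth $X$, but the degree is 1 rather than 84, and the image is not a theta divisor. We explain the discrepancy in Section \ref{compare}. Our proofs use no result of \cite{MT2}.

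We also parametrize the complement of $D$ (Theorem \ref{ulrich}):
$$
J(X)\smallsetminus D\ \simeq\
\frac{\{6\times6\text{ matrices $A$ of quadratic forms with }A^2=f\cdot{\rm id}\}}
{\text{conjugation and transposition}} .
$$
This is an analogue of the Jacobi--Mumford description of the complement of the theta divisor in a hyperelliptic Jacobian \cite{Mu}.

The two results are proved together. The matrices $A$ describe Ulrich bundles of rank 3, and linear algebra shows that $\Phi$ is \'etale on their moduli space $U$. Kuznetsov's acyclic extension \cite{K} attaches $M$ to $U$ as a boundary divisor. The rest of the boundary has image of dimension at most 7. Duality of bundles extends to an involution $\tau$ of $Y=U\cup M$ with fixed locus $M$, and $\Phi$ is simply ramified there. Hence $Y/\tau$ is open in an \'etale cover of $J(X)$, and Welters' theorem forces this cover to be trivial. Finally, Riemann--Roch gives $K_Y\equiv2\Phi^*\Theta$, so the branch divisor has class $4\Theta$. This formula agrees with the expectation, stated before \cite[Question 8.11]{LLPZ}, that the Abel--Jacobi fibers of such moduli spaces have numerically trivial canonical class.

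Section 1 deals with lines and with a degeneration of elliptic quintics. Section 2 expresses the differential of $\Phi$ in terms of direct images on $\PP^3$. In Section 3 we classify the bundles in $M_X(2;0,3)$. In Section 4 we study Ulrich bundles of rank 3 and their limits. Section 5 contains the proofs of the main theorems.

\section{Lines and elliptic quintics on $X$}

\subsection{Notation}
\begin{itemize}
\item $V=H^0(\OO_{\PP^3}(1))$, and $\bB\subset S^4V$ is the 35-dimensional variety of smooth quartic forms. Boldface letters denote families over $\bB$.
\item $X=\{y^2=f\}$, $f\in\bB$, lies in the total space $\LL$ of $\OO_{\PP^3}(2)$. Its covering involution is $\iota$, and $W=\{y=0\}\subset X$. We have $\omega_X=\OO_X(-2)$ and $H^0(\OO_X(2))=S^2V\oplus\CC y$.
\item $h$ and $\ell$ are the positive generators of $H^2(X,\ZZ)$ and $H^4(X,\ZZ)$, so $h^2=2\ell$. We use them to write Chern classes as integers. The slope is $\mu=c_1/{\rm rank}$.
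\item $J^d$ is the $J(X)$-torsor of Abel--Jacobi classes of 1-cycles of degree $d$. We put $J=J^3$, and $\theta$ is the principal polarization. As $\iota$ acts on $J(X)$ by $-1$, it has finitely many fixed points in $J^d$.
\item $\Phi(G)\in J^{c_2(G)}$ is the class of the second Chern cycle of a sheaf $G$. For a family over a normal base, $\Phi$ is a morphism.
\item $F_G=\pi_*G(1)$, and $A:F_G\to F_G(2)$ is multiplication by $y$.
\item $\cF$ is the Fano scheme of lines on $X$. As in \cite{MT2}, $\cC^1_5(X)$ is the family of elliptic quintics, that is, of curves mapped by $\pi$ isomorphically onto smooth elliptic quintics in $\PP^3$.
\end{itemize}

A sheaf on $X$ is the same as a pair $(F,A)$ with $A^2=f$, and it is locally free if $F$ is. The sheaves $\iota^*G$ and $G^\vee$ correspond to $(F_G,-A)$ and $(F_G^\vee,A^t)$. We have $c_1(F_G)=2c_1(G)$. If $G$ has rank $r$ and $c_1(G)=0$, then $\ch_2(F_G)=r-c_2(G)$.

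Any three nonconstant forms have a common zero in $\PP^3$. So the smoothness of $f$ gives
\begin{equation}\label{smooth}
f\neq p^2+g_1g_2\quad\text{for all forms $p,g_1,g_2$ of positive degrees.}
\end{equation}
We use freely Bogomolov's inequality and the fact that $\pi^*$ preserves $\mu$-semistability \cite{HL}. We also use that a globally generated torsion free sheaf with $c_1\leq0$ is trivial.

\subsection{Lines}
By Welters' theorem \cite{We}, for general $X$ the scheme $\cF$ is a smooth connected surface, and the Abel--Jacobi map induces an isomorphism $\Alb\cF\simeq J(X)$.

\begin{lemma}\label{lines}
For every $X$, the scheme $\cF$ is an irreducible surface. The lines cover $X$, and those through a general point have trivial normal bundle.
\end{lemma}

\begin{proof}
For a line $l$ there is an exact sequence
$$0\to N_{l/X}\to\OO_l(1)^2\oplus\OO_l(2)\to\OO_l(4)\to0,$$
where the map on $\OO_l(2)$ is $2y$. So $N_{l/X}=\OO(a)\oplus\OO(-a)$ with $0\leq a\leq2$, and $a=2$ only for the finitely many lines in $W$. Therefore $\cF$ is a surface with isolated hypersurface singularities, and is normal. Each component of the relative Fano scheme has dimension at least $35+2$, hence dominates $\bB$. The general fiber is connected, so all fibers are, by Zariski's theorem. Thus $\cF$ is irreducible.

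If the lines did not cover $X$, their images would be all the lines of a plane. Then $f$ would be a square on that plane, contrary to (\ref{smooth}). Finally, a line through a general point is free, so it has $a=0$.
\end{proof}

\subsection{Combs}
By a \emph{comb} we mean a nodal curve $C=e\cup l_1\cup l_2\cup l_3$ of the following kind. The curve $e=\pi^{-1}(m)$ is smooth, where $m\subset\PP^3$ is a line. The $l_i$ are lines with trivial normal bundles and pairwise skew images, and $l_i$ meets $e$ in one point $x_i$. The class of $C$ in $J$ is $h^2+l_1+l_2+l_3$.

\begin{lemma}\label{combs}
Every $X$ contains combs. Each comb $C$ satisfies $H^1(N_{C/X})=0$ and is a limit of curves from $\cC^1_5(X)$.
\end{lemma}

\begin{proof}
Take $m$ general. The planes through $m$ cut the branch quartic in curves with at most one node, so each of them contains finitely many bitangents. By Lemma \ref{lines}, we can choose three lines with trivial normal bundles whose images meet $m$ in distinct general points and span distinct planes with $m$. They form a comb with $e$.

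Let $N'\subset N_{C/X}$ be the subsheaf of deformations preserving the nodes. It is an extension of $N_{e/X}=\OO_e(1)^2$ by the sheaves $N_{C/X}|_{l_i}(-x_i)=\OO\oplus\OO(-1)$. Hence $H^1(N')=0$. It follows that $H^1(N_{C/X})=0$ and that the nodes can be smoothed independently \cite{HH}.

Smooth $x_1$ only. Then $e\cup l_1$ becomes an elliptic curve of degree 3, which is mapped birationally onto a plane cubic. This cubic and two skew lines not contained in its plane lie on no quadric. By semicontinuity, the image of a general smoothing $C'$ of $C$ lies on no quadric. As $h^0(\OO_{C'}(2))=10$ and $h^0(\OO_X(2))=11$, the curve $C'$ lies on a surface $\{y=q\}$, $q\in S^2V$. This surface is embedded by $\pi$, so $C'\in\cC^1_5(X)$.
\end{proof}

\section{The differential of the Abel--Jacobi map}

\subsection{The linkage class}
Let $\kappa\in H^1(T_X(-4))$ be the class of the normal sequence of $X\subset\LL$. Twisting this sequence by $\OO(-2)$, one finds that multiplication by $\kappa$ is an isomorphism
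$$S^2V=H^0(\OO_X(2))/\CC y\ \simeq\ H^1(T_X(-2))=H^1(\Omega_X^2)$$
onto the cotangent space of $J(X)$. For a coherent sheaf $G$, let $\eps_G\in\Ext^2(G,G(-4))$ be the product of $\kappa$ with the Atiyah class of $G$. The differential of $\Phi$ is the trace of the product with the Atiyah class \cite{BF}. So, up to a universal nonzero constant,
\begin{equation}\label{dPhi}
\langle d\Phi(\xi),\sigma\rangle=\Tr(\sigma\eps_G\circ\xi),\qquad
\xi\in\Ext^1(G,G),\quad\sigma\in H^0(\OO_X(2)).
\end{equation}
This is the version for sheaves of Welters' description of $d\Phi$; see \cite{KM}.

The class $\eps_G$ is functorial in $G$. It vanishes on pullbacks from $\PP^3$, because $\pi^*\Omega_{\PP^3}\to\Omega_X$ factors through $\Omega_\LL|_X$. Suppose that $\phi:\pi^*F'\to G(1)$ is an injection of reflexive sheaves of the same rank. By Cramer's rule, multiplication by $\det\phi$ on $G$ factors through a twist of $\pi^*F'$. Hence
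\begin{equation}\label{cramer}
(\det\phi)\,\eps_G=0 .
\end{equation}

We say that a subset of $J^d$ has dimension $\leq k$ if it lies in a countable union of subvarieties of dimension $\leq k$.

\begin{lemma}\label{small}
(i) The classes of effective $1$-cycles of degree $d\leq3$ form a set of dimension $\leq2d$.

(ii) Consider the reflexive sheaves $G$ with $c_1=0$ admitting a map $\phi$ as above with $\det\phi\in V$. Their classes $\Phi(G)$ form a set of dimension $\leq6$.

(iii) Consider the $\mu$-stable reflexive sheaves $E$ of rank $2$ with $c_1=0$ and $h^0(E(1))\geq3$. Their classes $\Phi(E)$ form a set of dimension $\leq7$.
\end{lemma}

\begin{proof}
In each case the objects are parametrized by countably many smooth varieties. We discard those whose class is fixed by $\iota$, and bound the rank of $d\Phi$ by (\ref{dPhi}).

(i) It suffices to treat integral curves $C\not\subset W$. As $h^0(\OO_C(2))\leq2d+1$, the space $H^0(\cI_C(2))$ has dimension $\geq10-2d$. It annihilates $\eps_{\OO_C}$ and does not contain $y$.

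(ii) By (\ref{cramer}), the 4-dimensional space $(\det\phi)V$ annihilates $\eps_G$.

(iii) By stability, $s\wedge s'\in H^0(\OO_X(2))$ is nonzero for linearly independent $s,s'\in H^0(E(1))$. Every element of $\wedge^2\CC^3$ is decomposable. So three independent sections give a 3-dimensional space of such products, which annihilates $\eps_E$ by (\ref{cramer}). This space does not contain $y$. Indeed, if $y=s\wedge s'$, the cokernel of $(s,s'):\OO^2\to E(1)$ is a sheaf on $W$, and $\Phi(E)$ is fixed by $\iota$.
\end{proof}

\subsection{Acyclic bundles}
Call a bundle $G$ \emph{acyclic} if $H^*(G)=H^*(G(-1))=0$, that is, if it lies in the Kuznetsov component of $X$. Part (i) of the next lemma is the known form of Serre duality in that category.

\begin{lemma}\label{anticomm}
Let $G$ be an acyclic bundle and $q\in S^2V$. Then:

(i) $\Ext^2(G,G)\simeq\Hom(G,\iota^*G)^\vee$.

(ii) $q\eps_G=0$ if and only if $AB+BA=q$ for some $B\in\End(F_G)$.

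\noindent
The ``if'' part holds for every bundle. Assertion (ii) also holds for families over a local Artinian algebra $\Lambda$, with $q\in S^2V\otimes\Lambda$.
\end{lemma}

\begin{proof}
Put $F=F_G$, and let $\eta$ be the class of the extension
\begin{equation}\label{eta}
0\to\iota^*G(-2)\to\pi^*F(-1)\to G\to0 .
\end{equation}
Let $i:X\to\LL$ be the inclusion. By \cite[Sect.~3]{KM}, $\eps_G$ is, up to sign, the class of the 2-extension defined by $Li^*i_*G$. This complex is $y-A:\pi^*F(-3)\to\pi^*F(-1)$. Hence $\eps_G=\pm\iota^*\eta\circ\eta$.

Since $F(-1)$ and $F(-2)$ have no cohomology, $F$ lies in the triangulated category generated by $\OO(-1)$ and $\OO$. By duality for $\pi$,
$$\Ext^*(G,\pi^*F(-1))=\Ext^*(F,F(-2))=0 .$$
So composition with $\iota^*\eta$ gives isomorphisms $\Ext^k(G,\iota^*G)\simeq\Ext^{k+1}(G,G(-2))$. For $k=0$, Serre duality gives (i). For $k=1$, we see that $q\eps_G=0$ if and only if $q\eta=0$.

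The latter means that $q:G\to G(2)$ lifts to $\pi^*F(1)$ in the twist of (\ref{eta}). Now $\Hom(G,\pi^*F(1))=\End(F)$, where $B$ corresponds to the map $v\mapsto BAv\otimes1+Bv\otimes y$. The composite of this map with the projection to $G(2)$ is $BA+AB$. This proves (ii). Acyclicity was used only for ``only if'', and the argument is unchanged over $\Lambda$.
\end{proof}

If $AB+BA=q$, then $B^2$ commutes with $A$. So $B^2$ is a scalar when $G$ is simple.

\begin{lemma}\label{odd}
Let $G$ be a bundle of rank $3$ with $c_1=0$. Suppose that $B\in\End(F_G)$ satisfies $B^2=1$ and $AB+BA=2p$, $p\in S^2V$. Then the eigenbundles $F_\pm$ of $B$ have odd first Chern class.
\end{lemma}

\begin{proof}
On $F_+\oplus F_-$ we have $A=\left(\begin{smallmatrix}p&P\\P'&-p\end{smallmatrix}\right)$. Both $PP'$ and $P'P$ equal the scalar $g=f-p^2$, which is irreducible by (\ref{smooth}). So $F_\pm$ have rank 3 and $\det P$ divides $g^3$. Hence $\deg\det P=6+2c_1(F_+)$ is a multiple of 4.
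\end{proof}

\begin{lemma}\label{GRR}
Let $T$ be a smooth projective curve, $p:T\times X\to T$ the projection, and $\cG$ a family over $T$ of acyclic bundles with $\ch=3-3\ell$. Then
$$\deg Rp_*(\cG^\vee\otimes\cG)=2\deg\Phi^*\theta .$$
\end{lemma}

\begin{proof}
Write $\ch\cG=3v+\gamma+[{\rm pt}]\otimes w$, where
$$v=1-\ell=2-\tfrac12(e^h+e^{-h}),\qquad\gamma\in H^1(T)\otimes H^3(X),\qquad w\in H^{\rm ev}(X).$$
The polynomial $P(k)=\chi(we^{kh})=\deg Rp_*\cG(k)$ has degree $\leq3$, and $P(-1)=0$. By Grothendieck--Riemann--Roch, the required degree is $\int\gamma^2+3(\chi(vw)-\chi(vw^\vee))$. By Serre duality,
$$\chi(vw)-\chi(vw^\vee)=-\tfrac12\bigl(P(1)-4P(0)+2P(-1)-4P(-2)+P(-3)\bigr).$$
This vanishes, because $P(-1)$ and the fourth difference of $P$ do.

Up to sign, $\gamma$ is the map $\Phi_*:H_1(T)\to H_1(J)=H_3(X)$. Expanding it in a symplectic basis gives $\int\gamma^2=\pm2\deg\Phi^*\theta$. The sign is $+$ by the Hodge--Riemann relations, as $\gamma$ is a primitive $(2,2)$-class.
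\end{proof}

\section{The two components of $M_X(2;0,3)$}

\subsection{Direct images}
A rank-2 bundle with $c_1=0$, $c_2=3$ is stable if and only if it has no sections, and it is then $\mu$-stable.

\begin{lemma}\label{sections}
Let $E$ be a $\mu$-stable reflexive sheaf of rank $2$ with $c_1=0$, $c_2=3$. Then $h^0(E(1))\geq2$. If equality holds, $E$ is locally free.
\end{lemma}

\begin{proof}
We have $\chi(E(1))=2+c_3(E)/2$. Also $c_3(E)\geq0$, with equality only if $E$ is locally free \cite[Sect.~2]{H}. So it suffices to prove that $H^2(E(1))=0$.

Otherwise Serre duality gives a nonsplit extension $0\to\OO(-3)\to E'\to E\to0$. The reflexive sheaf $E'$ violates Bogomolov's inequality. So it has a saturated $\mu$-semistable subsheaf $E''$ of slope $>-1$ and rank $\leq2$. By the stability of $E$, the sheaf $E''$ injects into $E$, has rank 2, and has $c_1\in\{0,-1\}$. If $c_1=0$, then $E''\simeq E$ and the extension splits. If $c_1=-1$, then $E'/E''=\cI_\Gamma(-2)$ with $\dim\Gamma\leq1$. Then $c_2(E'')=3-4-\deg\Gamma<0$, again contrary to Bogomolov's inequality.
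\end{proof}

Let $E\in M_X(2;0,3)$ and $F=F_E$. Then $F$ is a rank-4 bundle with
$$c_1(F)=0,\quad c_2(F)=1,\quad H^0(F(-1))=0,\quad\chi(F(k))=4\tbinom{k+3}{3}-(k+2).$$
For local sections $u,v$ of $F$, let $\omega(u,v)$ be the coefficient of $y$ in $u\wedge v\in\pi_*\OO_X(2)$. By duality for $\pi$, the form $\omega$ is symplectic. The operator $A$ is self-adjoint and traceless.

\begin{proposition}\label{types}
One of the following holds.

(a) $F$ is an orthogonal sum $\OO^2\oplus\cN$, where $\cN$ is a null-correlation bundle.

(b) There is an exact sequence $0\to\OO^2\to F\to\OO^2\to\OO_m(1)\to0$, where $m$ is a line.

(c) There is an exact sequence $0\to F'\to F\to F'(-1)\to\OO_x\to0$, where $x$ is a point and $F'$ is the cokernel of a map $\OO(-1)\to\OO^3$ given by three independent linear forms.

In cases (a) and (b), $h^0(F)=2$ and $H^1_*(F)=H^1(F(-1))\simeq\CC$. In case (c), $h^0(F)=3$, and the module $H^1_*(F)$ has dimension $1$ in degrees $-2,-1,0$, vanishes in the other degrees, and is generated in degree $-2$.
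\end{proposition}

\begin{proof}
Choose independent sections $s,s'$ of $F$. If $\omega(s,s')\neq0$, then $F=\OO^2\oplus\cN$ with $c_1(\cN)=0$, $c_2(\cN)=1$. A nonzero section of $\cN$ would vanish on a line with normal bundle of degree 0, which is impossible. So $\cN$ is stable, and is a null-correlation bundle \cite[II.4.3]{OSS}.

Suppose $\omega(s,s')=0$. As $H^0(F(-1))=0$, the two sections generate a subsheaf $\OO^2$. Its saturation $F'$ is reflexive and Lagrangian, so we obtain
$$0\to F'\to F\to F'^\vee\to\cT\to0,\qquad\dim\cT\leq1 .$$
If $c_1(F')=0$, then $F'=\OO^2$. The sheaf $\cT$ has projective dimension $\leq2$ and Hilbert polynomial $k+2$. So $\cT=\OO_m(1)$, which is case (b).

If $c_1(F')>0$, then $F'$ is $\mu$-stable. If $c_1(F')\geq2$, the nonzero map $\pi^*F'\to E(1)$ is an isomorphism by stability. This is impossible, as $c_2(E(1))=5$ is odd. So $c_1(F')=1$, and Bogomolov's inequality gives $\ch_2(F')\leq-\frac12$. Since $-1=\ch_2(F)=2\ch_2(F')-\deg\cT$, we get $c_2(F')=1$, and $\cT$ has finite length.

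Thus $s$ vanishes on a line $m$, and $F'/\OO s=\cI_m(1)$. The Koszul resolution of $\cI_m$ gives the presentation of $F'$ in (c). The three forms are independent because $F'$ is reflexive. Finally, $\chi(F)=2$ shows that $\cT$ has length 1.

The cohomology in cases (a) and (b) is immediate. In case (c), $H^1_*(F')=0$, and $H^2(F'(k))=0$ for $k\geq-2$. So for $k\geq-2$ the group $H^1(F(k))$ is the cokernel of $H^0(F'(k-1))\to H^0(\OO_x)$. Also $H^2(F(k))=0$ for $k\geq-1$, which by duality gives $H^1(F(k))=0$ for $k\leq-3$.
\end{proof}

Let $M$ be the locus of types (a) and (b), and $M'$ that of type (c). Thus $h^1(E(-1))$ equals 0 on $M$ and 1 on $M'$; in other words, $M$ is the moduli scheme of instantons. For a symplectic bundle $E$ on $X$, the parity of $h^0(E(-1))+h^1(E(-1))$ is a deformation invariant \cite[Sect.~4]{AR}. So $M$ and $M'$ are open and closed.

\subsection{Monads}
We use Horrocks' construction, in the form given by Barth and Hulek \cite{BH}.

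\begin{lemma}\label{monad}
Let $E$ be a symplectic bundle on $\PP^3$ or on $X$. Suppose that $H^0(E(-1))=0$ and that $H^1_*(E)$ is generated by $H^1(E(-1))\simeq\CC$. Then $E$ is the cohomology of a monad
$$\OO(-1)\xrightarrow{\ \alpha\ }K\xrightarrow{\ \alpha^t\ }\OO(1),$$
where $K$ is symplectic and $H^0(K(-1))=H^1_*(K)=H^2_*(K)=0$. Isomorphisms between the cohomology bundles of such monads lift uniquely to the monads.
\end{lemma}

\begin{proof}
The generator defines an extension $0\to E\to E_1\to\OO(1)\to0$ with $H^0(E_1(-1))=H^1_*(E_1)=0$. Viewed in $\Ext^1(E,\OO(-1))$, the same generator lifts uniquely to $\Ext^1(E_1,\OO(-1))$. Let $K$ be the resulting extension. Then $H^0(K(-1))=H^1_*(K)=0$, and by symmetry the same holds for $K^\vee$.

These vanishings, together with $H^*(\OO(-2))=0$ in degrees $\leq2$, give the unique lifting of homomorphisms \cite[II, Lemma 4.1.3]{OSS}. In particular, the skew isomorphism $E\to E^\vee$ lifts to a skew isomorphism of the monad with its dual.
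\end{proof}

\begin{proposition}\label{universal}
The relative moduli scheme $\bM\to\bB$ of instantons is smooth over $\CC$ and irreducible, of dimension $44$. Its general point is of type (a).
\end{proposition}

\begin{proof}
A traceless self-adjoint operator on a 4-dimensional symplectic space has scalar square, by the Pfaffian Cayley--Hamilton identity. So deforming $(f,E)$ amounts to deforming $(F,\omega)$ together with a section $A$ of $\wedge^2_0F(2)$, with no further equation: one sets $f=A^2$.

By Proposition \ref{types}, $F$ is 1-regular, so $F\otimes F$ is 2-regular. Hence $H^i(S^2F)=0$ for $i\geq2$, and $H^i(\wedge^2_0F(2))=0$ for $i\geq1$. The deformations are therefore unobstructed, of dimension
$$\chi(\wedge^2_0F(2))-\chi(S^2F)=42+2 .$$
Here we computed with $F=\OO^2\oplus\cN$, using $\chi(\cN)=0$, $\chi(\cN(2))=16$ and $\chi(S^2\cN)=-5$.

Apply Lemma \ref{monad} to $F$. The bundle $K$ splits by Horrocks' criterion, and $\ch_2(K)=0$, so $K=\OO^6$. Fix a symplectic form on $\CC^6$. Every nowhere vanishing $\alpha:\OO(-1)\to\OO^6$ gives a 1-regular bundle $F_\alpha$ with $H^0(F_\alpha(-1))=H^1(F_\alpha(-2))=0$. The pairs $(\alpha,A)$ with $A^2\in\bB$ form an open subset of a vector bundle over the space of such $\alpha$. This irreducible variety surjects onto $\bM$. For general $\alpha$, the form is nondegenerate on the plane $H^0(F_\alpha)\subset\CC^6$, which gives type (a).

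Finally, $\bM$ is nonempty. By Lemma \ref{combs} there is a curve $C\in\cC^1_5(X)$, and Serre's construction
\begin{equation}\label{serre}
0\to\OO_X(-1)\to E\to\cI_C(1)\to0
\end{equation}
gives a bundle with $c_1=0$, $c_2=3$ and $H^0(E)=H^1(E(-1))=0$.
\end{proof}

\begin{proposition}\label{second}
For every $X$, the space $M'$ is irreducible of dimension $9$, and $\Phi(M')=\{l+h^2\mid l\in\cF\}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{monad} to $E\in M'$. Then $\ch K=4-\ell$ and $h^0(K)=4-h^1(E)=3$.

The bundle $K$ is $\mu$-semistable. Indeed, it is filtered with factors $\OO(-1),E,\OO(1)$. So a saturated subsheaf of positive degree has $c_1=1$ and rank 1 or 3. It gives a section of $K(-1)$ or of $K^\vee(-1)$, and there are none.

It follows that the sections of $K$ generate a saturated subsheaf $\OO^3$. The quotient has Chern character $1-\ell$, so it is the ideal sheaf of a line $l$. As $\Ext^1(\cI_l,\OO)\simeq\CC$, we get $K\simeq K_l:=S_l\oplus\OO^2$, where $S_l$ is the rank-2 bundle
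$$0\to\OO\to S_l\to\cI_l\to0 .$$
In particular, $\Phi(E)=l+h^2$.

Every line occurs. Take $s\in H^0(S_l(1))$ with nonzero image $x_0\in H^0(\cI_l(1))$, and general $x_1,x_2\in V$. The zero locus of $s$ has dimension $\leq1$, so $\alpha=(s,x_1,x_2)$ vanishes nowhere. For the direct sum symplectic form, $\alpha^t$ maps $H^0(K_l)$ isomorphically onto $\langle x_0,x_1,x_2\rangle$. The cohomology of this monad has $H^0(E)=0$ and $H^1(E(-1))\neq0$, so it lies in $M'$.

We have $h^0(\wedge^2K_l^\vee)=4$ and $h^0(K_l(1))=14$ for all $l$. By Lemma \ref{lines}, the triples consisting of $l$, a symplectic form on $K_l$ and a map $\alpha$ that define a stable bundle form an irreducible family of dimension 20. By Lemma \ref{monad}, the fibers of its map onto $M'$ are orbits of $\Aut K_l\times(\CC^*)^2$ with stabilizer $\Aut E=\CC^*$. As $\dim\Aut K_l=10$, we get $\dim M'=20-11=9$.
\end{proof}

\section{Ulrich bundles of rank 3 and their limits}

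\subsection{Ulrich bundles}
We call $G$ an \emph{Ulrich bundle} if $F_G$ is trivial; in the usual normalization, this name is given to $G(1)$. An Ulrich bundle of rank $r$ is acyclic, and has $\ch G=r(1-\ell)$ and $\chi(G,G)=-r^2$. Its dual is Ulrich too.

There are none of rank 1, and those of rank 2 or 3 are $\mu$-stable. Indeed, for a saturated subsheaf $G'\subset G$ with $c_1\geq0$, both $F_{G/G'}$ and $F_{G'}$ are trivial. Let $U$ be the moduli scheme of Ulrich bundles of rank 3.

\begin{proposition}\label{etale}
For every $X$, the map $\Phi:U\to J$ is \'etale. No bundle in $U$ is isomorphic to its dual.
\end{proposition}

\begin{proof}
Let $G\in U$. We claim that a constant $6\times6$ matrix $B$ with $AB+BA=q\in S^2V$ must be zero. The scalar $B^2$ vanishes by Lemma \ref{odd}. If $q=0$, then $B$ is a noninvertible homomorphism $G\to\iota^*G$, so $B=0$ by stability.

Suppose $q\neq0$. Evaluating at a point where $q\neq0$, we see that $\ker B={\rm im}\,B$. So in a suitable basis, with $3\times3$ blocks,
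$$B=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
A=\begin{pmatrix}P&P'\\q&-P\end{pmatrix},\qquad P^2+qP'=f .$$
Let $q_0$ be an irreducible factor of $q$. Modulo $q_0$, each of the three eigenvalues of $P$ is $\pm\sqrt f$. So $(\Tr P)^2$ is congruent to $f$ or to $9f$. This contradicts (\ref{smooth}) and proves the claim.

By Lemma \ref{anticomm}, $\Ext^2(G,G)=0$, and $q\eps_G\neq0$ for all $q\neq0$. So $U$ is smooth of dimension 10 at $G$, and $d\Phi$ is bijective by (\ref{dPhi}) and Serre duality.

If $G\simeq G^\vee$, then $G$, being simple of odd rank, is orthogonal. Topologically it is then the complexification of a real bundle $R$. So $c_2(G)\equiv w_2(R)^2\pmod2$. As $w_2(R)\in\{0,h\}$ and $h^2=2\ell$, the number $c_2(G)$ would be even.
\end{proof}

\subsection{Acyclic extensions}
For $E\in M$ we have $H^*(E(-1))=0$ and $H^*(E)=H^1(E)\simeq\CC$. Following \cite{K}, let
$$0\to E\to\tilde E\to\OO_X\to0$$
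be the unique nonsplit extension. It is acyclic. It is also Gieseker stable, since its only proper nonzero saturated subsheaf of slope $\geq0$ is $E$.

Let $\overline\bY\to\bB$ be the relative moduli scheme of Gieseker semistable sheaves with $\ch=3-3\ell$. It is projective over $\bB$. Let $\bY\subset\overline\bY$ consist of the Ulrich bundles and the bundles $\tilde E$. We work with universal bundles $\cG$, which exist \'etale locally on the stable locus, and we write $p$ for the projection to the base.

\begin{lemma}\label{Y}
The subset $\bY$ is open, and smooth of pure dimension $45$. The map $E\mapsto\tilde E$ identifies $\bM$ with a smooth divisor in $\bY$, with complement $\bU$. Near this divisor, $Rp_*\cG^\vee$ is locally isomorphic to $\OO_\bM[-1]$.
\end{lemma}

\begin{proof}
The Ulrich condition is open, and $\bU$ is smooth over $\bB$ because $\Ext^2(G,G)=0$. The sheaves near $\tilde E$ are stable acyclic bundles. The bundle $\tilde E^\vee$ has $h^0=h^1=1$ and no other cohomology. So $Rp_*\cG^\vee$ is locally a complex $\OO\xrightarrow{\delta}\OO$ in degrees $0,1$.

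Where $\delta\neq0$, Serre duality gives $H^*(G(-2))=0$. Then $F_G(-k)$ has no cohomology for $k=1,2,3$, so $F_G$ is trivial. Over the scheme $\{\delta=0\}$, the map $\tilde E\to\OO$ extends to a surjection $\cG\to\OO$, unique up to a unit. Its kernel is a family of instantons, with acyclic extension $\cG$. This identifies $\{\delta=0\}$ with $\bM$.

By deformation theory, $\bY$ has dimension $\geq35+1-\chi(G,G)=45$ at every point. The subscheme $\bM$ is defined by one equation, and is smooth of dimension 44 by Proposition \ref{universal}. Hence $\bY$ is smooth of dimension 45 along $\bM$.
\end{proof}

\subsection{The remaining limits}
We now show that the other semistable sheaves have a small Abel--Jacobi image.

\begin{lemma}\label{slopes}
Let $G$ be a $\mu$-stable reflexive sheaf of rank $r\in\{2,3\}$ with $c_1=0$ and $G\not\simeq\iota^*G$. Then $c_2(G)\geq r$. If $c_2(G)=r$, then either $G$ is Ulrich, or $r=3$ and $G$ is as in Lemma \ref{small} (ii).
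\end{lemma}

\begin{proof}
Put $F=F_G$. Suppose that $F'\subset F$ is $\mu$-stable of slope $\geq1$. The $\mu$-semistable sheaf $\pi^*F'$ has nonzero maps to $G(1)$ and to $\iota^*G(1)$. So its slope is 1, and both sheaves occur among the reflexive hulls of its Jordan--H\"older factors. Then $F'$ has rank $2r$, which is absurd as $\mu(F)=0$. The same argument applies to $F^\vee=F_{G^\vee}$.

Refine the Harder--Narasimhan filtration of $F$ so that its factors $F_i$ are torsion free and $\mu$-stable. By the above, their ranks $r_i$ and degrees $d_i$ satisfy $|d_i|<r_i$. Let $d$ be the sum of the positive $d_i$. If $d>0$, the factors of positive degree have total rank $\geq d+1$, and so do those of negative degree. Hence $d\leq r-1\leq2$.

We have $\ch_2(F_i)\leq d_i^2/(2r_i)$ and $\ch_2(F_i)\in d_i^2/2+\ZZ$. Therefore $\ch_2(F_i)\leq0$, with strict inequality if $|d_i|=1$. Summing gives $r-c_2(G)\leq0$.

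Suppose that equality holds. If $d=0$, then $F$ is reflexive and $\mu$-semistable with $c_1=c_2=0$. Such a sheaf is an iterated extension of flat bundles \cite[Theorem 2]{S}, so on $\PP^3$ it is trivial.

If $d>0$, no $d_i$ equals $\pm1$. So $r=3$, and the first step $F'$ of the filtration has rank 3 and degree 2. The image of $\phi:\pi^*F'\to G(1)$ has slope $\geq2/3$, while subsheaves of $G(1)$ of rank $\leq2$ have slope $\leq1/2$. So $\phi$ is injective, and $\det\phi$ has degree 1.
\end{proof}

\begin{proposition}\label{proper}
There is a closed subset $\bZ\subset\bJ$, all of whose fibers $Z\subset J$ have dimension $\leq7$, with the following properties.

(i) The map $\Phi:\bY\to\bJ$ is proper over $\bJ\smallsetminus\bZ$.

(ii) For every fiber $Y$ of $\bY$, the open set $Y^\circ=Y\smallsetminus\Phi^{-1}(Z)$ is smooth of dimension $10$. For every smooth projective curve $T$ mapping to $Y^\circ$,
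\begin{equation}\label{canonical}
K_{Y^\circ}\cdot T=2\,\Phi^*\theta\cdot T .
\end{equation}
\end{proposition}

\begin{proof}
Fix $X$. We first show that the classes $\Phi(G)$ of the semistable sheaves $G\notin Y$ form a set of dimension $\leq7$. Take the reflexive hulls of the factors of a $\mu$-Jordan--H\"older filtration of $G$. Those of rank 1 are trivial. At most one of them, $G_1$, has rank $\geq2$; if there is none, put $G_1=\OO$. Then
$$\Phi(G)=\Phi(G_1)+z,$$
where $z$ is an effective cycle of degree $3-c_2(G_1)\leq3$. By Lemma \ref{slopes} there are four cases, and we apply Lemma \ref{small} to each.

1) $G_1\simeq\iota^*G_1$. Then $\Phi(G_1)$ lies in a finite set, and we get dimension $\leq6$. In the remaining cases $G_1\not\simeq\iota^*G_1$.

2) $G_1$ has rank 3, so $z=0$. If $G_1$ were Ulrich, comparison of Hilbert polynomials would give $G=G_1\in U$. So we get dimension $\leq6$.

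3) $G_1$ is Ulrich of rank 2. Then $\dim\Ext^1(G_1,G_1)=5$ by Lemma \ref{anticomm} (i), and we get dimension $\leq5+2$.

4) $G_1$ has rank 2 and $c_2=3$, so $z=0$. If $h^0(G_1(1))\geq3$, we get dimension $\leq7$. Otherwise $G_1\in M$, by Lemma \ref{sections} and Proposition \ref{types}. Comparison of Hilbert polynomials then shows that the two factors of $G$ are $G_1$ and $\OO$ themselves. Semistability gives $H^0(G)=0$. So $G=\tilde G_1\in Y$, which was excluded.

The map $\Phi$ is an invariant morphism on the normalization of the semistable locus of the relative Quot scheme. So it descends to a finite cover of $\overline\bY$ which is an isomorphism over $\bY$. The complement of $\bY$ in this cover is proper over $\bB$. Let $\bZ$ be the union of its image and the fixed locus of $\iota$. This gives (i) and the bound on $\dim Z$.

For $G\in Y^\circ$ we have $G\not\simeq\iota^*G$, so $\Ext^2(G,G)=0$ by Lemma \ref{anticomm} (i). Hence $Y^\circ$ is smooth of dimension 10, with canonical bundle $\det Rp_*(\cG^\vee\otimes\cG)$. A universal bundle exists over $T$ by Tsen's theorem, and Lemma \ref{GRR} gives (\ref{canonical}).
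\end{proof}

\section{A double cover of the intermediate Jacobian}

\subsection{The involution and the ramification}
The next lemma is a version in families of Kuznetsov's observation \cite{K} that $\tilde E$ is self-dual up to a mutation.

\begin{lemma}\label{tau}
The map $G\mapsto G^\vee$ on $\bU$ extends to an involution $\tau$ of $\bY$. Its fixed locus is $\bM$, and $\Phi\circ\tau=\Phi$.
\end{lemma}

\begin{proof}
Over $\bM$, the bundle $\cG$ is an extension of $\OO$ by a family $\cE$ of instantons. Let $\cG'$ be the kernel of the surjection $\cG^\vee\to\cE^\vee$. It is a vector bundle, equal to $\cG^\vee$ over $\bU$. Its member over $E\in\bM$ is an extension $0\to E^\vee\to G'\to\OO\to0$.

Both $Rp_*\cG^\vee$ and $Rp_*\cE^\vee$ are locally isomorphic to $\OO_\bM[-1]$. The map between them is an isomorphism, because $H^1(\tilde E^\vee)\to H^1(E^\vee)$ is one. So $Rp_*\cG'=0$. In particular $H^0(G')=0$, whence $G'\simeq\tilde E$. Thus $\cG'$ defines a morphism $\tau$ which extends duality and fixes $\bM$. It has no other fixed points by Proposition \ref{etale}. Finally, $\Phi(G^\vee)=\Phi(G)$.
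\end{proof}

\begin{lemma}\label{irred}
The variety $\bY$ is irreducible, and $\Phi$ is quasi-finite at a general point of $\bM$.
\end{lemma}

\begin{proof}
Let $\bY_1$ be a connected component of $\bY$. By Propositions \ref{etale} and \ref{proper}, its image contains $\bJ\smallsetminus\bZ$. Take $X$ general, so that $U$ is dense in $Y^\circ$. Then $Y^\circ\to J$ is finite outside a subset of codimension $\geq2$ in $J$. A general complete intersection curve avoids this subset and $Z$.

Let $T$ be the normalization of a component of the preimage of this curve in $\bY_1$. By (\ref{canonical}), $K_{Y^\circ}\cdot T>0$, so $T$ meets the ramification divisor of $\Phi$. That divisor lies in $M$. Thus $\bY_1$ contains a point of $\bM$ at which $\Phi$ is quasi-finite. Both assertions follow, since $\bM$ is irreducible and $\bY$ is smooth.
\end{proof}

\begin{lemma}\label{simple}
The ramification index $e$ of $\Phi$ along $\bM$ is $2$.
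\end{lemma}

\begin{proof}
By Lemma \ref{tau}, $e\geq2$. Suppose that $e\geq3$. Let $(f,E)\in\bM$ be general, so that $E$ is of type (a) and $\Phi(E)\notin Z$. In suitable analytic coordinates, $\Phi$ is $(t,u)\mapsto(t^e,u)$, where $u$ includes the coordinates of $\bB$ and $\bM=\{t=0\}$.

The $t$-axis defines a deformation $\cG$ of $\tilde E$ on $X$ over $\Lambda=\CC[t]/(t^2)$, transverse to $M$. Along it, the differential of the first coordinate of $J$ is an element $q\in S^2V\otimes\Lambda$, and $q(0)$ spans the annihilator of $d\Phi(T_EM)$. The pullback of $q$ is $et^{e-1}dt$, which vanishes modulo $t^2$. The groups $\Ext^i(G,G(-2))$ have constant dimension on $Y^\circ$, so they commute with base change. Hence $q\eps_\cG=0$ by (\ref{dPhi}). By Lemma \ref{anticomm},
$$q=AB+BA,\qquad B\in\End(F_\cG),\qquad B^2=b\in\Lambda .$$

We claim that $b$ is a unit. As $A$ is self-adjoint and traceless, its diagonal blocks on $F_E=\OO^2\oplus\cN$ are scalars $p$ and $-p$. So the involution $B_E=(1,-1)$ satisfies $AB_E+B_EA=2p$. Here $p\neq0$, since $E\not\simeq\iota^*E$. By Lemma \ref{anticomm} and (\ref{dPhi}), $p$ annihilates $d\Phi(T_EM)$. After scaling $q$, we may therefore assume $q(0)=2p$.

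The map $F_E\to F_{\OO}$ induced by $B(0)$ anticommutes with $A$. So it is a homomorphism $E\to\iota^*\OO=\OO$, and must vanish. Thus $B(0)$ preserves $F_E$. Now $B(0)|_{F_E}-B_E$ anticommutes with $A$, and it vanishes because $\Hom(E,\iota^*E)=0$. Hence $b(0)=1$, as claimed.

The involution $B/\sqrt b$ splits $F_\cG$ over $\Lambda$. Let $F_\pm$ be the two summands at $t=0$. Their Hilbert polynomials vanish at $-1$ and $-2$, so
$$\chi(F_\pm(k))=\tfrac12(k+1)(k+2)\bigl(k+3+c_1(F_\pm)\bigr).$$
Therefore $\chi(F_\pm^\vee(-1))=-\chi(F_\pm(-3))=-c_1(F_\pm)$, which is nonzero by Lemma \ref{odd}.

But $F_+^\vee(-1)\oplus F_-^\vee(-1)=\pi_*\tilde E^\vee$ has $h^0=h^1=1$ and no other cohomology. So the summand which has a section has no $H^1$. The section therefore lifts over $\Lambda$, that is, $\tilde E\to\OO$ extends to $\cG$. Then $\cG$ is tangent to $M$, a contradiction.
\end{proof}

\begin{proposition}\label{open}
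The induced map $\Psi:\bY/\tau\to\bJ$ is an open embedding, whose image contains $\bJ\smallsetminus\bZ$.
\end{proposition}

\begin{proof}
The quotient is smooth, because $\tau$ fixes a smooth divisor. By Proposition \ref{etale} and Lemma \ref{simple}, $\Psi$ is \'etale in codimension 1. So its Jacobian determinant vanishes nowhere, and $\Psi$ is \'etale. It is finite over $\bJ\smallsetminus\bZ$, and $\bZ$ has codimension $\geq3$. By purity and Zariski's main theorem, $\bY/\tau$ is open in a finite \'etale cover $\bJ'\to\bJ$. This cover is connected by Lemma \ref{irred}. We must show that it is trivial.

Let $\bB^0\subset\bB$ be a dense open set over which Welters' theorem holds, and let $\boldsymbol\Sigma\to\bB^0$ be the family with fibers $\cF\times\cF\times\cF$. Map it to $\bJ$ by $(l_1,l_2,l_3)\mapsto l_1+l_2+l_3$. This map is surjective on fundamental groups. Indeed, its fibers over $\bB^0$ are connected, and both $\pi_1(\cF)\to\pi_1(J)$ and $\pi_1(\bB^0)\to\pi_1(\bB)$ are surjective.

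The transversals to three skew lines form a $\PP^1$. So the variety $\boldsymbol\Gamma$ of combs over $\bB^0$, with their lines ordered, is a nonempty open subset of a $\PP^1$-bundle over an open subset of $\boldsymbol\Sigma$. Hence $\pi_1(\boldsymbol\Gamma)\to\pi_1(\bJ)$ is surjective too.

By Lemma \ref{combs}, $\boldsymbol\Gamma$ maps to a connected smooth open subset $\bH$ of the relative Hilbert scheme, whose general point is an elliptic quintic. By (\ref{serre}), the morphism $\bH\to\bJ$, $C\mapsto C-h^2$, factors rationally through $\bM\subset\bJ'$. As $\bH$ is normal and $\bJ'\to\bJ$ is finite, this rational lift is a morphism. So $\boldsymbol\Gamma\to\bJ$ lifts to $\bJ'$. Thus $\pi_1(\bJ')\to\pi_1(\bJ)$ is surjective, and $\bJ'=\bJ$.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $X$ be any smooth quartic double solid.

(i) $M_X(2;0,3)$ is the disjoint union of two irreducible components $M$ and $M'$, both of dimension $9$.

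(ii) $\Phi$ is an isomorphism of the scheme $M$ onto an open subset of a normal irreducible divisor $D\subset J$, and $\dim(D\smallsetminus\Phi(M))\leq7$. The class of $D$ is $4\theta$.

(iii) $\Phi(M')=\{l+h^2\mid l\in\cF\}$.

(iv) $\cC^1_5(X)$ is irreducible of dimension $10$, and its Abel--Jacobi image is dense in $D+h^2$. Every nonempty fiber of its Abel--Jacobi map is an open subset of a single $\PP^1$.
\end{theorem}

\begin{proof}
Restrict Proposition \ref{open} to the fiber over $f$. It identifies $Y/\tau$ with an open subset of $J$ containing $J\smallsetminus Z$. The scheme $M$ is closed in this open set and is locally given by one equation $w=0$. The double cover $Y$ is locally given by $t^2=w$.

Since $Y^\circ$ is smooth of dimension 10, we have $dw\neq0$ along $M\smallsetminus Z$. So $M$ is a hypersurface, smooth outside $Z$, and in particular reduced. Its closure $D$ coincides with $M$ outside $Z$. As $\dim Z\leq7$, the divisor $D$ is normal by Serre's criterion.

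Take any irreducible curve in $J$. A general translate avoids $Z$ and is transverse to $D$. Let $T_0$ be its normalization, and let $T=T_0\times_JY$, a smooth double cover of $T_0$. The canonical divisor of $Y^\circ$ is the ramification divisor. So (\ref{canonical}) gives
$$D\cdot T_0=K_{Y^\circ}\cdot T=2\,\Phi^*\theta\cdot T=4\,\theta\cdot T_0 .$$
Thus $D$ has class $4\theta$. It is ample, hence connected, and being normal it is irreducible. This proves (ii). Together with Propositions \ref{types} and \ref{second}, it also proves (i) and (iii).

By Proposition \ref{types}, $h^0(E(1))=2$ for all $E\in M$. Serre's construction (\ref{serre}) therefore identifies $\cC^1_5(X)$ with an open subset of a $\PP^1$-bundle over $M$. This open subset is nonempty by Lemma \ref{combs}. The class of $C$ is $\Phi(E)+h^2$, so (iv) follows from (ii).
\end{proof}

\begin{theorem}\label{ulrich}
For every smooth quartic double solid, $\Phi:U\to J\smallsetminus D$ is a connected finite \'etale double cover, with involution $G\mapsto G^\vee$. Thus $J\smallsetminus D$ is the variety of $6\times6$ matrices $A$ of quadratic forms with $A^2=f$, modulo conjugation and transposition.
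\end{theorem}

\begin{proof}
By Proposition \ref{open}, $U$ is a finite \'etale double cover of the open set $U/\tau\subset J$. It is connected, because it extends to a double cover branched along $M$. The complement of $U/\tau$ contains $D$ and is contained in $D\cup Z$.

The scheme $U$ is the quotient of the affine scheme $\{A^2=f\}$ by $PGL_6$. The action is free by stability, so all orbits are closed and $U$ is affine. Hence $U/\tau$ is affine, and its complement in $J$ has pure codimension 1. This complement is therefore $D$.
\end{proof}

\subsection{Comparison with the degree 84}\label{compare}
Theorem \ref{main} is incompatible with Theorems 2.7, 4.7 and 5.1 of \cite{MT2}, in the numbering of the arXiv version. The following remarks indicate where the difference arises. They play no part in our proofs.

The inclusion of the image in a theta divisor is derived in \cite{MT2} from a criterion of Welters (Proposition 2.4 there). One hypothesis of that criterion is that the surfaces of $|\OO_X(4)|$ through each curve of the family do not contain all the lines of $X$. However, it is applied to curves $C$ for which a general line does lie on such a surface through $C$ (Lemma 2.6 (ii) there).

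The number 84 arises as $2\cdot42$, from a degeneration of $X$ into two copies of $\PP^3$. Here 42 is Getzler's number of elliptic quintics through ten general points \cite{Ge}. In the degeneration, the ten points lie on a smooth quadric. They then lie on a pencil of curves of bidegree $(2,3)$ and on a pencil of bidegree $(3,2)$. Each pencil has 20 nodal members, by an Euler characteristic count, and these are quintics of geometric genus 1. So 40 of the 42 curves lie on the quadric, and two are left. Moreover, what the degeneration measures is the class of the cycle $\Phi_*[M]$ as a multiple of $\theta$. The corrected count $2\cdot2=4$ agrees with Theorem \ref{main}.

We finish by sketching an independent check that the degree is 1 for very general $X$. A general elliptic quintic $C$ lies on a surface $y=q$, so $\pi(C)$ lies on the quartic $g=f-q^2$. The form $q$ is conormal to the Abel--Jacobi image, as is also computed in \cite{MT2}. A second pencil of quintics with the same image would therefore lie on a surface $y=cq$, hence over the quartic $g+bq^2$ with $b=1-c^2$.

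Here $b\neq0$, since $g$ carries only one such pencil and $\iota C$ has a different class. Deform $X$ to $y^2=g+aq^2$, and lift the two pencils to $y=\sqrt a\,q$ and $y=\sqrt{a-b}\,q$. By generality their classes remain equal. The threefold is smooth at $a=0$, and a small loop around this point applies $\iota$ to the first pencil and fixes the second. So the class of $C$ would be fixed by $\iota$, which it is not.

\end{document}
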